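\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathrm w}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Br}{\operatorname{Br}}
\renewcommand{\phi}{\varphi}

\title[$L^2$ restrictions to hypersurfaces]{The sharp logarithmic gain for $L^2$ norms of restrictions of eigenfunctions to hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed manifold with Anosov geodesic flow, and in particular in negative curvature, we prove that every normalized eigenfunction with eigenvalue $\la\ge2$ satisfies $\|\psi_\la\|_{L^2(\Sigma)}\le C\la^{1/8}(\log\la)^{-1/2}$ on every smooth compact hypersurface $\Sigma$. This is the case excluded from Hezari's logarithmic improvement of the Burq--G\'erard--Tzvetkov estimates. No subsequence is extracted, and the power of the logarithm is optimal for spectral windows of width $1/\log\la$. We obtain a smaller logarithmic gain on every closed manifold without conjugate points.
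\end{abstract}

\maketitle

\section{Introduction}

Burq--G\'erard--Tzvetkov \cite{BGT2} and Hu \cite{Hu} bounded the $L^p$ norms of eigenfunctions on $k$-dimensional submanifolds of an $n$-dimensional manifold. In negative curvature, Hezari \cite[Theorem 1.3]{He} improved these bounds, along a subsequence of density one of any eigenbasis, by the factor
$$(\log\la)^{-\frac1{2n}(\frac{n-1}2-\frac kp)+\epsilon}.$$
The gain disappears at $(k,p)=(n-1,2)$, and this case is excluded from his theorem. In this article we settle the excluded case. We obtain the factor $(\log\la)^{-1/2}$ of B\'erard's sup norm estimate \cite{Be}, for all eigenfunctions, all hypersurfaces and all dimensions.

Throughout, $(X,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$, and $\Sigma\subset X$ is a smooth compact embedded hypersurface, possibly with boundary. We write $\Delta_g$ for the positive Laplacian and $\psi_\la$ for an eigenfunction with $\Delta_g\psi_\la=\la\psi_\la$, $\la\geq2$ and $\|\psi_\la\|_{L^2(X)}=1$. The estimate of \cite{BGT2} that we improve is
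\begin{equation}\label{BGT}
\|\psi_\la\|_{L^2(\Sigma)}\le C\la^{1/8}.
\end{equation}
We denote by $\Pi^{\log}_\la$ the spectral projection of $\sqrt{\Delta_g}$ on $[\sqrt\la,\sqrt\la+1/\log\la]$.

\subsection{Main tool: a local estimate for linear observables}

Fix a real even Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$ and $\operatorname{supp}\hat\phi\subset[-2,2]$. Put $\beta(y)=\phi(y)-\frac12\phi(y/2)$ and
$$\phi_1=\phi,\qquad \phi_K(y)=K\beta(Ky)\quad(K=2,4,8,\dots).$$
Then $\sum_{K'\le K}\phi_{K'}(y)=K\phi(Ky)$, which tends to the Dirac mass. The letter $K$ always denotes a dyadic integer. For a real affine function $\ell(x,\xi)$ on $\R^{2n}$, let $\ell^\W=\ell(x,D)$, a self-adjoint operator on $L^2(\R^n)$. The Poisson bracket is normalized by $\{\xi_1,x_1\}=1$.

\begin{lem}\label{Local}
There is $\alpha\in(0,1)$ with the following property. Let $a_t$ be linear forms on $\R^{2n}$, defined for $t$ in an interval of length at most $1$, with $\|a\|_{C^2}\le C_0$ and $\{\dot a_t,a_t\}=1$. Then for every measurable subset $E$ of this interval, every measurable real function $c_t$, and every $K$,
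$$\Big\|\int_E\phi_K(a_t^\W-c_t)\,dt\Big\|_{L^2\to L^2}\le CK^{-\alpha},$$
where $C$ depends only on $n$, $C_0$ and $\phi$.
\end{lem}

In the application, $-c_t$ is $\la^{1/4}$ times the signed distance to $\Sigma$ along a geodesic. Smoothness of $\Sigma$ gives no control of this function that is uniform in $\la$, so it matters that $c_t$ is arbitrary.

A first consequence is a conditional estimate, valid on every manifold. Let $\mathcal T_r(\Sigma)$ be the $r$-neighborhood of $\Sigma$.

\begin{theo}\label{Tube}
There is $\kappa>0$ such that, if $\Sigma$ is the boundary of a smooth domain in $X$, then
$$\|\psi_\la\|_{L^2(\Sigma)}\le C\la^{1/8}\Big(\|\psi_\la\|_{L^2(\mathcal T_{\la^{-1/4}}(\Sigma))}+\la^{-1}\Big)^\kappa.$$
\end{theo}

Our main result combines Lemma \ref{Local} with an almost orthogonality argument over logarithmic times.

\begin{theo}\label{Main}
Suppose that the geodesic flow of $(X,g)$ is Anosov, as is the case when the sectional curvature is negative. For every smooth compact hypersurface $\Sigma$ there is $C$ such that
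\begin{equation}\label{MainEst}
\|\Pi^{\log}_\la\|_{L^2(X)\to L^2(\Sigma)}\le C\,\frac{\la^{1/8}}{\sqrt{\log\la}},\qquad\la\ge2 .
\end{equation}
In particular $\|\psi_\la\|_{L^2(\Sigma)}\le C\la^{1/8}(\log\la)^{-1/2}$ for every eigenfunction. If the interior of $\Sigma$ contains a geodesic segment, then the left side of \eqref{MainEst} is not $o\big(\la^{1/8}(\log\la)^{-1/2}\big)$.
\end{theo}

A logarithmic gain survives without hyperbolicity, ergodicity or any sign condition on the curvature.

\begin{theo}\label{NCP}
There is $\kappa_n>0$ such that, if $(X,g)$ has no conjugate points, then for every smooth compact hypersurface $\Sigma$ and every $2\le p<\frac{2n}{n-1}$,
$$\|\Pi^{\log}_\la\|_{L^2(X)\to L^p(\Sigma)}\le C\la^{\frac{n-1}8-\frac{n-2}{4p}}(\log\la)^{-\kappa_n(\frac{2n}p-n+1)},\qquad\la\ge2.$$
\end{theo}

\subsection{Remarks}

\begin{rema}
Along a quantum ergodic sequence, the mass in a shrinking tube tends to zero. Every $\Sigma$ is covered by finitely many boundaries of smooth domains. So Theorem \ref{Tube} gives $\|\psi_\la\|_{L^2(\Sigma)}=o(\la^{1/8})$ along such a sequence, for all $\Sigma$ at once. On closed manifolds this also removes the exception $(k,p)=(n-1,2)$ from \cite[Theorem 1.4]{He}.
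\end{rema}

\begin{rema}
The optimality in Theorem \ref{Main} concerns $\Pi_\la^{\log}$. Individual eigenfunctions are expected to satisfy better bounds, and we prove no power saving for them. We do not claim that the exponents in Theorem \ref{NCP} are optimal. Flat tori show that $\kappa_n\le1/4$, by testing on $e^{ikx_1}\sum_{|j|\le c\sqrt{k/\log k}}e^{ijx_n}$ with $\Sigma=\{x_n=0\}$. The other endpoint, $(k,p)=(n-2,2)$, is not treated here; see \cite{WaZh}.
\end{rema}

\subsection{Background and method}

In nonpositive curvature, Chen \cite{Ch} proved the gain $(\log\la)^{-1/2}$ on hypersurfaces for $p>\frac{2n}{n-1}$; see also \cite{Zh}. On surfaces, logarithmic gains for smaller $p$ were obtained for geodesics by Blair--Sogge \cite{BlSo}, Xi--Zhang \cite{XiZh} and Blair \cite{Bl}, and for curves of nonvanishing curvature by Park \cite{Pa}. The sharp bounds for $\Pi^{\log}_\la$ in $L^p(X)$, at and below the critical exponent, are due to Huang--Sogge \cite{HuSo}. Theorem \ref{Tube} is in the spirit of the work of Bourgain \cite{Bo} and Sogge \cite{So} on geodesics in surfaces. For $n\ge3$ we have not found in the literature a logarithmic improvement of \eqref{BGT} valid for all eigenfunctions and all hypersurfaces.

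The difficulty for $n\geq3$ is the following. Suppose that a geodesic is tangent to $\Sigma$ at times $s$ and $t$, with normals $\nu_s$ and $\nu_t$. The interaction of the two tangencies is governed by $\langle J(t),\nu_t\rangle$, where $J$ is the Jacobi field with $J(s)=0$ and $J'(s)=\nu_s$. This number can vanish however large $|t-s|$ is, so the usual summation of the off-diagonal terms of $TT^*$ is not available. We show instead that among any $n$ well separated tangencies, \emph{some} pair decouples. We exploit this by taking high powers of the operator, as in the Cotlar--Stein lemma, and sorting the terms by inclusion--exclusion. A related use of M\"obius inversion is due to Pisier \cite{Pi}.

Localization to thin tubes in phase space over logarithmic times is familiar from \cite{BlSo,CaGa}. The proof of Lemma \ref{Local} rests on a weighted extension estimate of Wu \cite{Wu} and on the broad--narrow decomposition of Bourgain--Guth \cite{BoGu}. In Section \ref{Reduction} we use a Strichartz argument as in \cite{Ta}, a Rellich type identity as in \cite{CHT}, and Taylor approximation on polynomially short intervals, which also appears in \cite{WaZh}.

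\subsection{Notation and conventions}\label{Notation}

In suitable coordinates, a small piece of $\Sigma$ lies in a flat face of a smooth convex body. Hence we may, and do, assume that $\Sigma$ is the boundary of a smooth domain. Fix a real $f\in C^\infty(X)$ with $f^{-1}(0)=\Sigma$ that equals the signed distance to $\Sigma$ on $\{|f|\le y_0\}$, for some $y_0>0$. Put $\Sigma_y=\{f=y\}$ and $\partial_\nu=\nabla f\cdot\nabla$.

We take $\la$ large and set
$$h=\la^{-1/2},\qquad P=\tfrac12h^2\Delta_g,\qquad U(t)=e^{-itP/h},\qquad \cH=\operatorname{Ran}\mathbf 1_{[1/4,1]}(P).$$
Let $\Phi_t$ be the Hamilton flow of $\mathsf p=|\xi|_g^2/2$, and let $\pi:T^*X\to X$ be the projection. Fix a real $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/8,4]$. Put $\eta=1/100$, and let $K_*$ be the largest dyadic integer not exceeding $h^{-\eta}$. Finally $\langle z\rangle=(1+|z|^2)^{1/2}$.

\section{Proof of the local estimate}

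For $G$ supported in $[-1,1]$ let
$$\cE G(y,\tau)=\int e^{i(y\xi-\tau\xi^2/2)}G(\xi)\,d\xi.$$
Given $M>1$, divide $[-1,1]$ into intervals $\vartheta$ of length about $1/M$, and put $G_\vartheta=G\mathbf 1_\vartheta$. Let $\Br_AG(z)$ be the $A$-th largest of the numbers $|\cE G_\vartheta(z)|$.

\begin{theo}[Wu {\cite[Theorem 1.3]{Wu}}]\label{Wu}
Let $R>1$, $\ep>0$, $1<M\le R^{\ep^4}$, $0<\ep'<\log M/\log R$, and let $A\ge R^{\ep'}$ be an integer. Let $Y$ be a union of unit discs in a disc of radius $R$, with $O(r)$ of them in any disc of radius $r\ge1$. Then
$$\|\Br_AG\|_{L^2(Y)}\le C_{\ep,\ep'}R^\ep|Y|^{2/9}\|G\|_2 .$$
\end{theo}

Any exponent below $1/4$ in place of $2/9$ would serve our purpose. A smaller one was recently obtained in \cite{ZhZh}.

\begin{lem}\label{Curve}
There is $\alpha_0>0$ with the following property. Let $G,G'\in L^2([-1,1])$ take values in a separable Hilbert space, and let their supports be at distance at least $d_0>0$. Let $R\geq2$, and let $E\subset[-R,R]$ and $c:E\to[-R,R]$ be measurable. Then
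$$\int_E\|\cE G(c(\tau),\tau)\|\,\|\cE G'(c(\tau),\tau)\|\,d\tau\lesssim_{d_0}\big(R^{\frac1{1000}}|E|^{\frac{17}{36}}+R^{-\alpha_0}|E|^{\frac12}\big)\|G\|_2\|G'\|_2 .$$
\end{lem}

\begin{proof}
Replace $G$ and $G'$ by linear combinations of their components with independent standard Gaussian coefficients, and take expectations. This reduces the lemma to scalar functions. We normalize $\|G\|_2=\|G'\|_2=1$ and put $Z=|\cE G\,\cE G'|$.

First let $Y$ be a union of lattice unit squares in a disc of radius $O(R)$, with at most one square in each strip $j\le\tau<j+1$. Theorem \ref{Wu} applies to a cover of $Y$ by unit discs. We take $\ep=10^{-4}$, $M=R^{\ep^4}$ and $A=\lceil M^{1/10}\rceil$. Since $|\cE G|\le A\max_\vartheta|\cE G_\vartheta|+CM\Br_AG$, and likewise for $G'$,
$$Z\lesssim A^2\max_{\vartheta,\vartheta'}|\cE G_\vartheta\,\cE G'_{\vartheta'}|+M|\cE G'|\Br_AG+M|\cE G|\Br_AG' .$$
The $L^4_\tau L^\infty_y$ Strichartz estimate gives $\|\cE G\|_{L^2(Y)}+\|\cE G'\|_{L^2(Y)}\lesssim|Y|^{1/4}$. So the last two terms have integral $O(MR^\ep|Y|^{17/36})$ over $Y$.

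For fixed $\tau$, the product $\cE G_\vartheta\,\cE G'_{\vartheta'}$ has its spectrum in an interval of length $O(1/M)$. By Bernstein's inequality in $y$,
$$\int_Y|\cE G_\vartheta\,\cE G'_{\vartheta'}|^2\lesssim M^{-1}\int_{\R^2}|\cE G_\vartheta\,\cE G'_{\vartheta'}|^2\lesssim M^{-1}\|G_\vartheta\|_2^2\|G'_{\vartheta'}\|_2^2 .$$
The second inequality is Plancherel's theorem together with the separation of the supports. Summing in $\vartheta,\vartheta'$ and using Cauchy--Schwarz, the first term contributes $O(A^2M^{-1/2}|Y|^{1/2})$. Thus, with $\alpha_0=3\ep^4/10$,
\begin{equation}\label{Squares}
\int_{Y}Z\lesssim R^{\frac1{1000}}|Y|^{\frac{17}{36}}+R^{-\alpha_0}|Y|^{\frac12}.
\end{equation}
The same bound holds on every translate of $Y$, since a translation only modulates $G$ and $G'$.

Now choose $\tau_j$ uniformly at random in $[j,j+1)$. Let $Y$ be the union of the lattice squares containing the points $(c(\tau_j),\tau_j)$ with $\tau_j\in E$, so that $\mathbb E|Y|=|E|$. As $\cE G\,\cE G'$ has bounded spectrum, we have $Z\lesssim Z*\langle\cdot\rangle^{-4}$. Therefore
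$$\int_EZ(c(\tau),\tau)\,d\tau=\mathbb E\sum_{\tau_j\in E}Z(c(\tau_j),\tau_j)\lesssim\mathbb E\int_{\R^2}\langle z\rangle^{-4}\Big(\int_{Y+z}Z\Big)dz .$$
We conclude by \eqref{Squares} and Jensen's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Local}}]
We may assume that $K$ is large. For $E'\subset E$ put $Q(E')=\int_{E'}\phi_K(a_t^\W-c_t)\,dt$. This operator is self-adjoint, so it suffices to bound $\langle Q(E)u,u\rangle$.

Let $e_z$ be the normalized Gaussian coherent state centered at $z\in\R^{2n}$. For $\Omega\subset\R^{2n}$ put
$$u_\Omega=(2\pi)^{-n}\int_\Omega\langle u,e_z\rangle e_z\,dz,\qquad\mu(\Omega)=(2\pi)^{-n}\int_\Omega|\langle u,e_z\rangle|^2dz .$$
Then $u_{\R^{2n}}=u$, $\mu(\R^{2n})=\|u\|^2$ and $\|u_\Omega\|^2\le\mu(\Omega)$.

In the state $e_z$, a linear observable $a^\W$ has a Gaussian distribution with mean $a(z)$ and standard deviation $O(|a|)$. Moreover $\phi_K(a_t^\W-c_t)$ is a superposition, of total mass $O(K)$, of the phase space translations by $\sigma H_{a_t}$ with $K/2\le|\sigma|\le2K$. Here $H_{a_t}$ is the Hamilton vector of $a_t$. The geometric mean of the two resulting bounds gives, for every $N$,
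\begin{equation}\label{Kernel}
|\langle\phi_K(a_t^\W-c_t)e_z,e_{z'}\rangle|\lesssim_NK\langle a_t(z)-c_t\rangle^{-N}\sup_{K/2\le|\sigma|\le2K}e^{-|z'-z-\sigma H_{a_t}|^2/8}.
\end{equation}

\emph{Step 1: localization to a ball.} Tile $\R^{2n}$ by cubes of side $K$. By \eqref{Kernel} and Schur's test, the pairs of cubes at distance greater than $CK$ contribute $O(K^{-\infty})\|u\|^2$ in total. So it suffices to prove
\begin{equation}\label{Goal}
|\langle Q(E)u_\Omega,u_{\Omega'}\rangle|\lesssim K^{-\alpha}\mu(\mathcal B)
\end{equation}
when $\Omega$ and $\Omega'$ lie in a ball $\mathcal B$ of radius $O(K)$. A translation of phase space only changes $c_t$, so we may center $\mathcal B$ at $0$. We normalize $\mu(\mathcal B)=1$ and call terms of size $O(K^{-\infty})$ negligible. By \eqref{Kernel} we may assume that $|c_t|\lesssim K$ on $E$.

\emph{Step 2: slabs.} Put $\delta=K^{-2/3}$. Divide the time interval into intervals $I$ of length $\delta$ (the last may be shorter), with left endpoints $t_I$. Divide the range of $c_t$ into intervals $J$ of length $K\delta$. There are $O(\delta^{-2})$ pairs $q=(I,J)$. For $k\in\mathbb Z$ define
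\begin{align*}
E_q&=\{t\in E\cap I:\ c_t\in J\},\\
S_{q,k}&=\big\{z\in\mathcal B:\ \operatorname{dist}(a_{t_I}(z),J)\le CK\delta,\ \ k\le20K^{-1}\dot a_{t_I}(z)<k+1\big\}.
\end{align*}
Only $O(1)$ values of $k$ occur. On $\mathcal B$, the forms $a_t$ and $\dot a_t$ vary by $O(K\delta)$ as $t$ runs over $I$. Also $a_t(H_{a_t})=0$ and $|\dot a_t(H_{a_t})|=1$. So if $C$ is large, \eqref{Kernel} shows that, up to a negligible error,
\begin{equation}\label{Slabs}
\langle Q(E)u_\Omega,u_{\Omega'}\rangle=\sum_q\sum_{|k-k'|\ge6}\langle Q(E_q)u_{\Omega\cap S_{q,k}},u_{\Omega'\cap S_{q,k'}}\rangle .
\end{equation}

We claim that
\begin{equation}\label{Kakeya}
\sum_q\sum_{|k-k'|\ge6}\mu(S_{q,k})\,\mu(S_{q,k'})\lesssim1 .
\end{equation}
Fix $z,z'\in\mathcal B$ and let $s(t)=a_t(z-z')$, so that $|s''|\lesssim K$. If $(z,z')\in S_{q,k}\times S_{q,k'}$ with $|k-k'|\geq6$, then $|s(t_I)|\lesssim K\delta$ and $|s'(t_I)|\ge K/4$. On an interval of small fixed length containing such a point $t_I$ we have $|s'|\ge K/8$, so that interval contains only $O(1)$ such points. Each $I$ allows $O(1)$ choices of $J$. Thus $(z,z')$ is counted $O(1)$ times, which proves \eqref{Kakeya}.

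\emph{Step 3: a single slab.} We show that each term of \eqref{Slabs} is bounded, up to a negligible error, by $Cn_q\,\mu(S_{q,k})^{1/2}\mu(S_{q,k'})^{1/2}$, where
\begin{equation}\label{nq}
n_q=K^{-1}\Big(K^{\frac1{500}}(K^2|E_q|)^{\frac{17}{36}}+K^{-2\alpha_0}(K^2|E_q|)^{\frac12}\Big).
\end{equation}
Choose linear symplectic coordinates $(x_1,\xi_1,z'')$, uniformly equivalent to the given ones, with $a_{t_I}=x_1$ and $\dot a_{t_I}=\xi_1$. Conjugate by the corresponding metaplectic operator. For $t\in I$, Taylor's formula gives
$$a_t=A(t)\big(x_1+\tau(t)\xi_1\big)+r_t(z''),\qquad A=1+O(\delta^2),\quad\tau'=1+O(\delta),\quad|r_t|\lesssim\delta^2 .$$

Split $\Omega\cap S_{q,k}$ and $\Omega'\cap S_{q,k'}$ according to cubes of side $K^{1/6}$ in $z''$. The $z''$ component of $\sigma H_{a_t}$ is $O(K\delta^2)=O(1)$. So by \eqref{Kernel} only equal or adjacent cubes interact. Let $w,w'$ be the pieces of $u$ belonging to such a pair of cubes. By Cauchy--Schwarz it suffices to prove
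$$|\langle Q(E_q)w,w'\rangle|\lesssim n_q\|w\|\|w'\|+O(K^{-\infty}).$$

Let $z_0''$ be the center of one of the two cubes. Since $\delta^2K^{1/6}=K^{-7/6}$, both $w$ and $w'$ lie, up to negligible errors, in the spectral subspace $|r_t^\W-r_t(z''_0)|\le1/K$. In the same way, their spectra with respect to $D_1$ lie in two subintervals of $[-CK,CK]$ at distance at least $K/5$. We replace $w$ and $w'$ by their projections on these intervals.

Regard $w_\tau=e^{-i\tau D_1^2/2}w$ as a function of $x_1$ with values in $L^2(\R^{n-1})$, and likewise $w'_\tau$. We have $x_1+\tau D_1=e^{i\tau D_1^2/2}x_1e^{-i\tau D_1^2/2}$, and $r_t^\W$ acts only on $L^2(\R^{n-1})$. Hence, up to a negligible error,
$$|\langle\phi_K(a_t^\W-c_t)w,w'\rangle|\lesssim\int_\R\langle y\rangle^{-2}\,\big\|w_{\tau(t)}(\tilde c_t+\tfrac yK)\big\|\,\big\|w'_{\tau(t)}(\tilde c_t+\tfrac yK)\big\|\,dy,$$
where $\tilde c_t=(c_t-r_t(z_0''))/A(t)=O(K)$. For fixed $y$, the shift by $y/K$ is absorbed by translating $w$ and $w'$. Integrate over $E_q$, change variables from $t$ to $\tau$, and rescale $x_1$ by $CK$ and $\tau$ by $(CK)^2$. The rescaling produces a factor $O(K^{-1})$ and a set of times of measure comparable to $K^2|E_q|$. Lemma \ref{Curve}, with $R$ comparable to $K^2$, now gives \eqref{nq}.

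\emph{Step 4: summation.} There are $O(\delta^{-2})$ indices $q$, and $\sum_q|E_q|\le1$. By H\"older's inequality,
$$\sum_qn_q^2\lesssim K^{\frac1{250}}(K\delta)^{-\frac19}+K^{-4\alpha_0}=K^{\frac1{250}-\frac1{27}}+K^{-4\alpha_0}.$$
Together with \eqref{Slabs}, \eqref{Kakeya} and Cauchy--Schwarz, this proves \eqref{Goal}.
\end{proof}

\section{Global estimates along a geodesic}

Let $1\le T\le\log(1/h)$ and let $\rho\in T^*X$ with $1/8\le\mathsf p(\rho)\le4$. Define
$$\gamma(t)=\pi\Phi_t(\rho),\qquad y(t)=f(\gamma(t)),\qquad a_t=d(f\circ\pi\circ\Phi_t)(\rho),\qquad\ell_t=a_t+h^{-1/2}y(t).$$
Thus $\ell_t$ is an affine function on the symplectic space $T_\rho(T^*X)\simeq\R^{2n}$. The set of almost tangent times is
$$E_\rho=\{t\in[0,T]:\ |y(t)|\le h^{1/4},\ |y'(t)|\le h^{1/10}\}.$$
For measurable $E\subset E_\rho$ put $H_K(E)=\int_E\phi_K(\ell_t^\W)\,dt$. By metaplectic invariance, the norm of this self-adjoint operator does not depend on the choice of linear symplectic coordinates.

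\begin{prop}\label{Global}
The following hold uniformly in $\rho$, $T$, $K$ and small $h$.
\begin{itemize}
\item[(a)] If $E\subset E_\rho$ lies in an interval of length $1$, then $\|H_K(E)\|\lesssim K^{-\alpha}$.
\item[(b)] If $X$ has no conjugate points, then $\|H_K(E_\rho)\|\lesssim KT^{1-\epsilon_n}$, with $\epsilon_n=\frac1{4(2n+1)^3}$.
\item[(c)] If the geodesic flow is Anosov, then $\|H_K(E_\rho)\|\lesssim K^{-\alpha}\log^3(2K)$.
\end{itemize}
\end{prop}

We need two lemmas. The first contains all the geometry.

\begin{lem}\label{Jacobi}
For small $h$ the following hold, with $c_1,D_0>0$ depending only on $(X,g)$.
\begin{itemize}
\item[(i)] Suppose that $X$ has no conjugate points. Then any $2n-1$ points of $E_\rho$ at mutual distances at least $1$ include two points $s,t$ with $|\{a_s,a_t\}|\ge c_1$.
\item[(ii)] Suppose that the flow is Anosov. Then any $n$ points of $E_\rho$ at mutual distances at least $D\ge D_0$ include two points $s,t$ with $|\{a_s,a_t\}|\ge e^{c_1D}$.
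\end{itemize}
\end{lem}

\begin{proof}
Identify $T_\rho(T^*X)$ with the space of Jacobi fields along $\gamma$. The symplectic form is $\omega(J,\tilde J)=\langle J',\tilde J\rangle-\langle J,\tilde J'\rangle$, and $a_t(J)=\langle\nabla f(\gamma(t)),J(t)\rangle$. So $a_t$ is dual under $\omega$ to the field that vanishes at $t$ and has derivative $\nabla f(\gamma(t))$ there.

Let $t_1<t_2<\cdots$ be the given points. Let $\nu_i$ be the component of $\nabla f(\gamma(t_i))$ normal to $\gamma$. The tangential component is $O(h^{1/10})$, so $1/2\le|\nu_i|\le1$. Let $J_i$ be the normal Jacobi field with $J_i(t_i)=0$ and $J_i'(t_i)=\nu_i$. Tangential fields grow linearly and are $\omega$-orthogonal to normal ones. Hence
$$|\{a_{t_i},a_{t_j}\}|=|\omega(J_i,J_j)|+O(Th^{1/5}),\qquad\omega(J_i,J_j)=\langle\nu_i,J_j(t_i)\rangle .$$
It is therefore enough to bound $B=\max_{i,j}|\omega(J_i,J_j)|$ from below.

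(i) Normal Jacobi fields form a space of dimension $2n-2$. So there is a relation $\sum k_iJ_i=0$ with $\max|k_i|=1$. The field $Y(t)=\sum_{t_i<t}k_iJ_i(t)$ is then continuous and compactly supported. For the index form $\mathcal I$, integration by parts gives
$$\mathcal I(Y,V)=-\sum_ik_i\langle\nu_i,V(t_i)\rangle,\qquad\text{and so}\qquad \mathcal I(Y,Y)\lesssim B.$$
Choose $i$ with $|k_i|=1$. Let $V$ be the parallel extension of $\nu_i$, multiplied by a fixed bump function equal to $1$ at $t_i$ and supported in $(t_i-1,t_i+1)$. Then $|\mathcal I(Y,V)|\ge1/4$ and $\mathcal I(V,V)\lesssim1$. In the absence of conjugate points, $\mathcal I$ is nonnegative on compactly supported fields. Cauchy--Schwarz gives $\mathcal I(Y,Y)\gtrsim1$, hence $B\gtrsim1$.

(ii) By \cite{Kl,Eb}, the stable and unstable subspaces are the Green subspaces. They are the Lagrangian graphs $J'=S_-J$ and $J'=S_+J$, where $S_\pm$ are continuous and symmetric and $S_+-S_-$ is uniformly positive definite. Write $J_i=J_i^u+J_i^s$. Then $J_i^u(t_i)=-J_i^s(t_i)=(S_+-S_-)^{-1}\nu_i$, so both fields have bounded Cauchy data at $t_i$.

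Consider the $n\times n$ matrix $M_{ij}=\omega(J_i^u,J_j^s)$. Its diagonal entries satisfy
$$|M_{ii}|=\langle(S_+-S_-)^{-1}\nu_i,\nu_i\rangle\asymp1.$$
For $i>j$, evaluating $\omega$ at time $t_j$ gives $|M_{ij}|\lesssim e^{-cD}$, because unstable fields decay in backward time. Since $\omega(J_i,J_j)=M_{ij}-M_{ji}$, all entries are $O(1+B)$.

The unstable space has dimension $n-1$, so $\det M=0$. Every permutation other than the identity uses an entry below the diagonal. Expanding the determinant therefore gives $1\lesssim e^{-cD}(1+B)^{n-1}$, and (ii) follows.
\end{proof}

The second lemma says that one large bracket makes a whole product small, wherever the two factors stand.

\begin{lem}\label{Word}
Let $\ell_1,\dots,\ell_m$ be real affine functions, and suppose that $|\{\ell_i,\ell_j\}|\ge B\ge1$ for some $i<j$. Then
$$\|\phi_K(\ell_1^\W)\cdots\phi_K(\ell_m^\W)\|\le(CK)^mB^{-\frac1{4m}},$$
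where $C$ depends only on $\phi$.
\end{lem}

\begin{proof}
Replacing each $\ell_k$ by $K\ell_k$ only increases the brackets. So it suffices to bound $\prod_k\zeta(\ell_k^\W)$ by $C^mB^{-1/(4m)}$, where $\zeta$ is $\phi$ or $\beta$. We may assume $B>1$.

Put $b_k=|\{\ell_i,\ell_k\}|$ and $\mathbf 1_w=\mathbf 1_{[-w,w]}(\ell_i^\W)$. Conjugation by $e^{i\sigma\ell_k^\W}$ shifts $\ell_i^\W$ by $\pm\sigma b_k$, and $\hat\zeta$ is supported in $[-2,2]$. Hence
\begin{equation}\label{Memory}
\mathbf 1_w\,\zeta(\ell_k^\W)=\mathbf 1_w\,\zeta(\ell_k^\W)\,\mathbf 1_{w+2b_k}.
\end{equation}
If $b_k>0$, the pair $(\ell_i^\W,\ell_k^\W)$ is unitarily equivalent to $(x_1,\pm b_kD_1)$. The Hilbert--Schmidt norm in the variable $x_1$ then gives
\begin{equation}\label{Uncertainty}
\|\mathbf 1_w\,\zeta(\ell_k^\W)\|\lesssim(w/b_k)^{1/2}.
\end{equation}

Let $\Lambda=B^{1/m}$ and $b_k^*=\max(1,b_{i},\dots,b_k)$ for $k\geq i$. We have $b_i^*=1$ and $b_j^*\ge\Lambda^m$. So there is $k\in(i,j]$ with $b_k=b_k^*\ge\Lambda b^*_{k-1}$. Write
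$$\zeta(\ell_i^\W)=\zeta(\ell_i^\W)\mathbf 1_{\sqrt\Lambda}+O(\Lambda^{-1/2}).$$
By \eqref{Memory}, in the main term we may insert $\mathbf 1_w$ just before the $k$-th factor, with $w=\sqrt\Lambda+2mb^*_{k-1}$. Since $w/b_k\le3m\Lambda^{-1/2}$, the lemma follows from \eqref{Uncertainty}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Global}}]
(a) Divide the interval into $O(1)$ subintervals, so short that $|y(t)|\le y_0$ on each one that meets $E_\rho$. On such a subinterval, $\{\dot a_t,a_t\}=|\nabla f(\gamma(t))|^2=1$. If $t_*$ is one of its points, then $a_t$ is bounded in $C^2$ in the symplectic coordinates given by $d\Phi_{t_*}(\rho)$ and a fixed finite atlas. Lemma \ref{Local} applies.

(b) Let $m=2n+1$ and $B\ge1$. Let $\mathcal G\subset E_\rho^m$ be the set of tuples with $|\{a_{t_i},a_{t_j}\}|\le B$ for all $i,j$. We claim that $|\mathcal G|\lesssim T^{m-1}B^{2n}$.

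Among $2n+1$ linear forms on $\R^{2n}$, one is a combination of the others with coefficients in $[-1,1]$. By symmetry we may assume that it is the last. Fix $t_1,\dots,t_{2n}$, and divide $[-1,1]^{2n}$ into $O(B^{2n})$ cubes of side at most $c/B$. If $a_s$ and $a_t$ have coefficient vectors in the same cube, then
$$|\{a_s,a_t\}|=|\{a_s,a_t-a_s\}|\le4n^2c<c_1$$
for small $c$. By Lemma \ref{Jacobi}(i), the values of $t_m$ belonging to one cube are covered by $2n-2$ intervals of length $2$. This proves the claim.

By self-adjointness and Lemma \ref{Word},
$$\|H_K(E_\rho)\|^m=\|H_K(E_\rho)^m\|\lesssim K^m\big(T^{m-1}B^{2n}+T^mB^{-\frac1{4m}}\big).$$
The choice $B=T^{1/m}$ gives (b).

(c) For $M\ge1$, let $N(M)$ be the supremum of $\|H_K(E)\|$ over the sets $E\subset E_\rho$ that meet at most $M$ of the intervals $[j,j+1)$. By (a), $N(M)\lesssim MK^{-\alpha}$. Put $M_0=C_2\log^3(2K)$, with $C_2$ large. We shall prove that
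\begin{equation}\label{Recursion}
N(M)\le e^{C/\log M}N(\sqrt M)+(KM)^{-1},\qquad M\ge M_0 .
\end{equation}
This suffices. Indeed, iterate along $M_j=M^{2^{-j}}$ for as long as $M_j\geq M_0$. The sums of $1/\log M_j$ and of $1/M_j$ are bounded. Hence, for every $M$,
$$N(M)\lesssim N(M_0)+K^{-1}\lesssim K^{-\alpha}\log^3(2K).$$

To prove \eqref{Recursion}, let $E$ be as in the definition of $N(M)$. Set
$$r=2n-2,\qquad m=\lceil\log^2M\rceil,\qquad D=\lceil C_1m^2\log(KM)\rceil .$$
Call the nonempty sets $E\cap[jD,(j+1)D)$ cells. There are at most $M$ of them. Expand $H_K(E)^m$ as a sum of words $H_K(E_1)\cdots H_K(E_m)$, where the $E_i$ are cells.

If a word uses more than $r$ distinct cells, then $n$ of them have indices $j$ of the same parity, and these are at mutual distances at least $D$. By Lemmas \ref{Jacobi}(ii) and \ref{Word}, the sum of all such words has norm at most $(CKM)^me^{-c_1D/(4m)}$.

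Now let $S$ be a set of at most $r$ cells. By inclusion--exclusion, the sum of the words that use exactly the cells of $S$ equals
$$\sum_{S'\subset S}(-1)^{|S\setminus S'|}H_K\big(\textstyle\bigcup S'\big)^m .$$
Its norm is at most $2^rN(rD)^m$. There are at most $(M+1)^r$ such sets $S$. Taking $m$-th roots, we get
$$\|H_K(E)\|\le(2M+2)^{r/m}N(rD)+CKMe^{-c_1D/(4m^2)} .$$
Choose $C_1$ so large that $D\geq D_0$ and the last term is at most $(KM)^{-1}$. For $M\ge M_0$ we have $rD\lesssim M^{1/3}\log^5M$. So $rD\le\sqrt M$ if $C_2$ is large, and \eqref{Recursion} follows.
\end{proof}

\section{Reduction to linear observables}\label{Reduction}

In this section $(X,g)$ is arbitrary. For smooth $v$ we have
$$h^{1/2}\|v\|^2_{L^2(\Sigma)}=\sum_K\langle\phi_K(f/\sqrt h)v,v\rangle .$$
We show that after averaging in time, the terms with $K>K_*$ are small. The others are controlled by the operators $H_K(E_\rho)$.

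We use the standard semiclassical calculus in the classes $S_\delta$ with $\delta<1/2$; see \cite{Zw}. For $h^{1/2-\eta}\lesssim r\le1$, a symbol is \emph{adapted} to a ball $B(\rho,r)\subset T^*X$ if it is supported there and its derivatives of order $j$ are $O(r^{-j})$. A function $w$ is \emph{localized} in the ball if $w=\Op(b)w+O(h^\infty)$ for an adapted symbol $b$. In that case, by Egorov's theorem, $U(t)w$ is localized in $B(\Phi_t\rho,Cr)$ for bounded $t$, and $e^{isf/h}w$ is localized in $B(\rho,Cr)$ for $|s|\lesssim r$. Below, $\eta_0>0$ denotes a sufficiently small absolute constant.

\subsection{The terms with $K>K_*$}

\begin{lem}\label{Strichartz}
For $|y|\le y_0$ and measurable $E\subset[-1,2]$,
$$\int_E\|U(t)\chi(P)u\|^2_{L^2(\Sigma_y)}\,dt\lesssim h^{-1/2}|E|^{1/2}\|u\|^2 .$$
\end{lem}

\begin{proof}
Let $R_y$ be the restriction to $\Sigma_y$, and use local coordinates with $x_n=f$. For small $|t|$, the WKB construction \cite{BGT1} represents the kernel of $U(t)\chi(P)^2$, modulo $O(h^\infty)$, as
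$$(2\pi h)^{-n}\int e^{\frac ih(S(t,x,\xi)-\tilde x\cdot\xi)}b(t,x,\xi;h)\,d\xi,\qquad S=x\cdot\xi-t\,\mathsf p(x,\xi)+O(t^2).$$
Put $x_n=\tilde x_n=y$. For $|t|\ge h$, apply stationary phase in $\xi_n$ with large parameter $|t|/h$. The result is $(h|t|)^{-1/2}$ times a semiclassical Fourier integral operator in $n-1$ variables. Its generating function is $x'\cdot\xi'+O(t)$ and its amplitude is bounded with all derivatives, so it is uniformly bounded on $L^2$. Thus
$$\|R_yU(t)\chi(P)^2R_y^*\|\lesssim(h|t|)^{-1/2}.$$
For $|t|\le h$ the same bound follows from $\|R_y\chi(P)\|\lesssim h^{-1/2}$. By $TT^*$ and the Hardy--Littlewood--Sobolev inequality, $\|R_yU(t)\chi(P)u\|_{L^4_tL^2}\lesssim h^{-1/4}\|u\|$ on bounded time intervals. Now apply H\"older's inequality.
\end{proof}

\begin{prop}\label{High}
Let $u\in\cH$, $\|u\|=1$ and $v(t)=U(t)u$. Then
$$\Big|\int_0^1\Big(h^{1/2}\|v\|^2_{L^2(\Sigma)}-\sum_{K\le K_*}\langle\phi_K(f/\sqrt h)v,v\rangle\Big)dt\Big|\lesssim h^{\eta_0}.$$
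\end{prop}

\begin{proof}
By the trace inequality, the function $y\mapsto\|v\|^2_{L^2(\Sigma_y)}$ has derivative $O(h^{-2})$. So the sum over $K>h^{-5}$ is $O(h)$. There remain $O(\log(1/h))$ values $K\in(K_*,h^{-5}]$. It suffices to bound each form
$$q(u)=\int_0^1\langle\phi_K(f/\sqrt h)U(t)u,U(t)u\rangle\,dt$$
by a fixed positive power of $h$. Put
$$\theta=K\sqrt h,\qquad r=\sqrt h/K,\qquad r'=r\sqrt K,\qquad\ep=\eta/10 .$$
Thus $\phi_K(f/\sqrt h)=K\beta(f/r)$. Divide $[0,1]$ into intervals $I$ of equal length, comparable to $h^\ep$. We shall call some of them flat. If $\theta>h^\ep$, we declare all of them flat and go directly to Step 2.

\emph{Step 1: the case $\theta\le h^\ep$.} A partition of unity at scale $\theta$ gives $u=\sum u_j+O(h^\infty)$. Here $u_j$ is localized in $B(\rho_j,C\theta)$, the points $\rho_j\in\{1/6\le\mathsf p\le3\}$ are $\theta$-separated, and $\sum\|u_j\|^2\lesssim1$. The function $\beta(f/r)$ is a superposition of the functions $e^{isf/h}$ with $|s|\le2\theta$. So the cross term of $q$ between $u_j$ and $u_k$ is $O(h^\infty)$ unless $d(\rho_j,\rho_k)\lesssim\theta$. By polarization, we may therefore assume that $u$ is localized in one ball $B(\rho,C\theta)$. We then have $u=\chi(P)u+O(h^\infty)$. In what follows we omit the factor $\|u\|^2$ and errors $O(h^\infty)$.

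Let $y(t)=f(\pi\Phi_t\rho)$. Call $I$ flat if $\sup_I|y|\le\theta h^{-\ep}$. On the concentric interval $3I$, the function $y$ differs by $O(h)$ in $C^2$ from a polynomial of degree $N=\lceil1/\ep\rceil+2$. If $I$ is flat, the equivalence of norms on polynomials of degree $N$, after rescaling, gives
\begin{equation}\label{Flat}
|y'|\lesssim\theta h^{-2\ep},\qquad|y''|\lesssim\theta h^{-3\ep}\qquad\text{on }3I .
\end{equation}
If $I$ is not flat, Remez's inequality gives $|\{t\in I:|y(t)|\le C'\theta\}|\lesssim h^{\ep/N}|I|$ for any fixed $C'$.

For large $C'$, the times with $|y(t)|>C'\theta$ contribute $O(h^\infty)$ to $q$. Indeed $v(t)$ is then negligible on $\{|f|\le\theta\}$, while $\theta/r=K^2\ge h^{-2\eta}$. By Lemma \ref{Strichartz}, the intervals that are not flat therefore contribute $O(h^{\ep/(2N)})$.

\emph{Step 2: the flat intervals.} Let $F$ be their union. Fix $0\le\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $[-1,1]$. Choose $\Theta$ with $\Theta''(y)=\zeta(y/r')/r'$ and $|\Theta'|\lesssim1$. The virial identities for $V(t)=\int\Theta(f)|v|^2$ read
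\begin{align*}
V'&=\operatorname{Im}\int\Theta'(f)\,\bar v\,h\partial_\nu v,\\
V''&=\int\Theta''(f)|h\partial_\nu v|^2+\int\Theta'(f)\Hess f(h\nabla v,h\nabla\bar v)-\frac{h^2}4\int|v|^2\Delta_g^2\big(\Theta(f)\big).
\end{align*}

For $t\in3I$ with $I$ flat, we have $V'=O(\theta h^{-2\ep})$, and the term with $\Hess f$ is $O(\theta h^{-3\ep})$. When $\theta>h^\ep$ this holds because both are $O(1)$. When $\theta\le h^\ep$, the localization of $v(t)$ shows that they are $O(|y'(t)|+\theta)$ and $O(|y''(t)|+\theta)$ respectively, since $y''=\Hess f(\gamma',\gamma')$. We then use \eqref{Flat}.

Next, $|\Delta_g^2(\Theta(f))|\lesssim r'^{-3}\mathbf 1_{|f|\le2r'}+1$. By Lemma \ref{Strichartz}, the last term of $V''$ has norm $O(h^{3/2}r'^{-2}+h^2)=O(\theta)$ in $L^1([-1,2])$.

Multiply the identity for $V''$ by a nonnegative cutoff of bounded variation, equal to $1$ on $I$ and supported in $3I$. Integrate by parts once in $t$, and sum over the $O(h^{-\ep})$ flat intervals. This gives
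\begin{equation}\label{Virial}
\int_F\int_{|f|\le r'}|h\partial_\nu v|^2\lesssim r'\theta h^{-3\ep}=h^{1-3\ep}K^{1/2}.
\end{equation}

Since $\int\beta=0$, we have $\beta=\beta_1'$ with $\beta_1$ a Schwartz function. Near $\Sigma$, therefore, $K\beta(f/r)=\sqrt h\,\partial_\nu[\beta_1(f/r)]$. Also $\beta_1(f/r)=O(h^\infty)$ where $|f|\ge r'$. Integrating by parts and using \eqref{Virial} and Lemma \ref{Strichartz}, we bound the contribution of $F$ to $q$ by a constant times
\begin{align*}
\sqrt h\int_F\int_{|f|\le r'}|\beta_1(f/r)|\big(|v||\partial_\nu v|+|v|^2\big)&\lesssim h^{-1/2}(rh^{-1/2})^{1/2}\big(h^{1-3\ep}K^{1/2}\big)^{1/2}+r\\
&=K^{-1/4}h^{-3\ep/2}+r\lesssim h^{\eta/10}.\qedhere
\end{align*}
\end{proof}

\subsection{The terms with $K\le K_*$}

\begin{prop}\label{Low}
There is $c_0\in(0,1)$ such that, for $1\le T\le c_0\log(1/h)$, $K\le K_*$ and $u\in\cH$ with $\|u\|=1$,
$$\Big|\int_0^T\langle\phi_K(f/\sqrt h)U(t)u,U(t)u\rangle\,dt\Big|\lesssim\sup_{1/8\le\mathsf p(\rho)\le4}\|H_K(E_\rho)\|+h^{\eta_0}.$$
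\end{prop}

\begin{proof}
We use repeatedly that $\phi_K(F)=\frac1{2\pi}\int\hat\phi_K(\sigma)e^{i\sigma F}d\sigma$ for self-adjoint $F$, where $\hat\phi_K$ is bounded and supported in $|\sigma|\le2K$.

Let $\tilde f=\chi(P)f\chi(P)$. For $v\in\cH$ and $|\sigma|\le2K_*$, the function $e^{i\sigma f/\sqrt h}v$ is microlocalized in $\{1/5\le\mathsf p\le2\}$, where $\tilde f$ and $f$ agree modulo $O(h^\infty)$. By Duhamel's formula we may replace $f$ by $\tilde f$. So we must bound $\langle Hu,u\rangle$, where
$$H=\int_0^T\phi_K(F_t)\,dt,\qquad F_t=h^{-1/2}U(-t)\tilde fU(t).$$
We use Egorov's theorem for logarithmic times (\cite[Section 11.4]{Zw}, \cite[Proposition 3.9]{DyGu}). If $c_0$ is small, then $\sqrt h\,F_t$ is a compactly microlocalized pseudodifferential operator with symbol bounded in $S_\eta$, uniformly for $t\in[0,T]$. Its symbol equals $f_t=(\chi(\mathsf p)^2\,f\circ\pi)\circ\Phi_t$ modulo $h^{1-2\eta}S_\eta$.

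\emph{Step 1: localization.} Let $r=h^{1/2-4\eta}$. Choose real symbols $b_j$ adapted to boundedly overlapping balls $B(\rho_j,r)$, with $1/6\le\mathsf p(\rho_j)\le3$ and $\sum b_j^2=1$ on $\{1/5\le\mathsf p\le2\}$. Put $u_j=\Op(b_j)u$, and let $A=\sum\pm\Op(b_j)$ with independent random signs.

The symbol of $A$ is bounded in $S_{1/2-4\eta}$ uniformly in the signs. Hence
$$\mathbb E\,A^*Au=u+O(h^{8\eta}),\qquad\|[A,F_t]\|\lesssim h^{-1/2}\cdot h\,r^{-1}h^{-\eta}=h^{3\eta}.$$
It follows that $\sum\|u_j\|^2\lesssim1$ and $\|[A,H]\|\lesssim TK^2h^{3\eta}\le Th^\eta$. Since also $\|H\|\lesssim TK$,
\begin{equation}\label{IMS}
\langle Hu,u\rangle=\mathbb E\langle HAu,Au\rangle+O(Th^\eta)=\sum_j\langle Hu_j,u_j\rangle+O(Th^\eta).
\end{equation}

\emph{Step 2: linearization.} Fix $j$, put $\rho=\rho_j$, and work with half-densities in a chart around $\pi\rho$. Let $L_t$ be $h^{-1/2}$ times the semiclassical Weyl quantization of the first order Taylor polynomial of $f_t$ at $\rho$. A translation and a dilation, both independent of $t$, conjugate $L_t$ to $\ell_t^\W$.

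For $|\sigma|\le2K$, the operator $e^{i\sigma L_t}$ translates phase space by $O(Kh^{1/2-\eta})=O(r)$. So $e^{i\sigma L_t}u_j$ is localized in $B(\rho,Cr)$. In particular it may be regarded as a function on $X$, at the cost of $O(h^\infty)$. The Taylor remainder of $f_t$, cut off to a ball of comparable size, is $h^{-2\eta}r^2=h^{1-10\eta}$ times an adapted symbol. Therefore
$$\|(F_t-L_t)e^{i\sigma L_t}u_j\|\lesssim h^{1/2-10\eta}\|u_j\|+O(h^\infty).$$
By Duhamel's formula,
$$\|\phi_K(F_t)u_j-\phi_K(L_t)u_j\|\lesssim h^{1/2-12\eta}\|u_j\|+O(h^\infty).$$

\emph{Step 3: the times outside $E_\rho$.} The localization of $u_j$ gives
$$\|(L_t-h^{-1/2}y(t))u_j\|\lesssim h^{-5\eta}\|u_j\|+O(h^\infty).$$
Also $|\phi_K(s+c)|\lesssim K(1+|s|)/|c|$ for real $s$ and $c\neq0$. So if $|y(t)|>h^{1/4}$, then $\|\phi_K(L_t)u_j\|\lesssim h^{1/4-6\eta}\|u_j\|+O(h^\infty)$.

Finally, consider the times with $|y(t)|\le h^{1/4}$ and $|y'(t)|>h^{1/10}$. As $y''$ is bounded, $|y'|\ge h^{1/10}/2$ on any interval of length $ch^{1/10}$ containing such a time. So these times have measure $O(h^{1/4-1/10})$ in that interval, and $O(Th^{1/20})$ in all. They contribute $O(TKh^{1/20})\|u_j\|^2$.

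We have shown that
$$|\langle Hu_j,u_j\rangle|\le\big(\|H_K(E_{\rho_j})\|+CTh^\eta\big)\|u_j\|^2+O(h^\infty).$$
The number of indices $j$ is polynomial in $1/h$, so the proposition follows from \eqref{IMS}.
\end{proof}

\section{Proofs of the restriction estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{Tube}}]
Apply Propositions \ref{High}, \ref{Low} and \ref{Global}(a) to $u=\psi_\la$ with $T=1$. Since $|U(t)\psi_\la|=|\psi_\la|$, we get for every $K\le K_*$
$$h^{1/2}\|\psi_\la\|^2_{L^2(\Sigma)}=\int K\phi(Kf/\sqrt h)|\psi_\la|^2+O\big(K^{-\alpha}+h^{\eta_0}\log(1/h)\big).$$
Let $s=\|\psi_\la\|_{L^2(\mathcal T_{\sqrt h}(\Sigma))}$. The integral is $O(Ks^2+K^{-1})$. Choose $K$ comparable to $\min(1/s,K_*)$, and recall that $\sqrt h=\la^{-1/4}$.
\end{proof}

For the other two theorems let $T=\lfloor c_0\log(1/h)\rfloor$, which is comparable to $\log\la$. Apply Proposition \ref{High} on each unit interval, and Proposition \ref{Low} for each $K\le K_*$. For $u\in\cH$ this gives
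\begin{equation}\label{Smoothing}
\int_0^T\|U(t)u\|^2_{L^2(\Sigma)}\,dt\lesssim h^{-1/2}\mathcal N\|u\|^2,\qquad\mathcal N=1+\sum_K\sup_\rho\|H_K(E_\rho)\| .
\end{equation}
Let $u$ be in the range of $\Pi^{\log}_\la$. Then $\tilde u=h^{-1}(P-\frac12)u$ lies in $\cH$, and $\|\tilde u\|\lesssim\|u\|/T$. Put $w(t)=e^{it/(2h)}U(t)u|_\Sigma$, so that $\|w'(t)\|=\|U(t)\tilde u\|_{L^2(\Sigma)}$. We have
$$\|w(0)\|^2\le\frac2T\int_0^T\|w\|^2\,dt+2T\int_0^T\|w'\|^2\,dt .$$
Applying \eqref{Smoothing} to $u$ and to $\tilde u$, we conclude that
\begin{equation}\label{Cluster}
\|\Pi_\la^{\log}\|^2_{L^2(X)\to L^2(\Sigma)}\lesssim\la^{1/4}\,\mathcal N/T .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
By Proposition \ref{Global}(c),
$$\mathcal N\lesssim1+\sum_KK^{-\alpha}\log^3(2K)\lesssim1.$$
So \eqref{Cluster} gives \eqref{MainEst}.

For the last assertion we return to the original hypersurface, whose interior contains a unit speed geodesic segment $\gamma$. Let $u$ be the projection to $\cH$ of the normalized coherent state at $(\gamma(0),\gamma'(0))$. The projection changes this state by $O(h^\infty)$. For small $t\geq0$, $U(t)u$ is a Gaussian packet of size $h^{-n/4}$ on the ball of radius $\sqrt h$ about $\gamma(t)$. Hence
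$$\int_0^1\|U(t)u\|^2_{L^2(\Sigma)}\,dt\gtrsim h^{-1/2}.$$

Write $u=\sum u_k$, where $u_k$ has $\sqrt{\Delta_g}$-spectrum in $[k,k+1)$ and $k\asymp1/h$. Majorize $\mathbf 1_{[0,1]}$ by a Schwartz function with compactly supported Fourier transform. With this weight, the functions $U(t)u_k|_\Sigma$ and $U(t)u_{k'}|_\Sigma$ are orthogonal when $|k-k'|$ exceeds a constant. So one of these unit spectral projections has $L^2(X)\to L^2(\Sigma)$ norm at least $ch^{-1/4}$. Its interval is covered by $O(\log(1/h))$ logarithmic windows. By orthogonality and Cauchy--Schwarz, one of them has norm at least $ch^{-1/4}(\log(1/h))^{-1/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{NCP}}]
By parts (a) and (b) of Proposition \ref{Global},
$$\mathcal N\lesssim1+\sum_K\min\big(TK^{-\alpha},KT^{1-\epsilon_n}\big)\lesssim T^{1-2\kappa_n},\qquad\kappa_n=\frac{\alpha\,\epsilon_n}{2(1+\alpha)} .$$
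With \eqref{Cluster} this proves the case $p=2$. At $p=\frac{2n}{n-1}$, the universal estimate for unit spectral clusters (\cite{BGT2} for $n=2$ and \cite{Hu} in general) gives $\|\Pi_\la^{\log}\|_{L^2(X)\to L^p(\Sigma)}\lesssim\la^{\frac{n-1}{4n}}$. The remaining cases follow from H\"older's inequality, in which the $L^2$ norm carries the exponent $\frac{2n}p-n+1$.
\end{proof}

\end{document}
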